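\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref,mathrsfs}
\usepackage{paralist}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}_c}
\newcommand{\tA}{\tilde{\mathscr{A}}_c}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\cat}{cat}

\title{Homoclinic orbits to Aubry sets\\ and the topology of path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Mather's barrier function from points to paths and use it to count homoclinic orbits on any closed manifold. Suppose that the cohomology class does not minimize Mather's $\alpha$-function and that the Aubry set has no doubled separatrix. Then every nontrivial relative homotopy class contains a homoclinic orbit. If the Aubry class is unique, one such homotopy class forces positive topological entropy. If the barrier function is differentiable near the Aubry set, the homoclinic orbits satisfy the Lusternik--Schnirelmann and Morse inequalities of the path space, at every level of action. No smallness or arithmetic condition is needed.
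\end{abstract}

\maketitle

\section{Introduction}

Close to an integrable system, homoclinic orbits can be counted. They are critical points of a splitting potential, and so a whiskered $k$-torus has at least $k+1$ of them \cite{Eliasson,DG}. Far from integrability, invariant tori give way to Aubry sets. Orbits homoclinic to these sets have mostly been found by minimization in covering spaces, see \cite{Fathi98,Bernard,CP,ZC,Zhou}, and that method detects only the fundamental group.

Cannarsa and Cheng \cite{CC} proposed to use Mather's barrier function as a global substitute for the splitting potential. They bounded the number of its critical points from below by a Lusternik--Schnirelmann category. However, the barrier function is only semiconcave, and its critical points need not lie on homoclinic orbits. Their method yields one homoclinic orbit, on $\T^2$.

Here we obtain the count for actual orbits, in every dimension, by extending the barrier function to paths. Let $L$ be a $C^2$ Tonelli Lagrangian on a closed connected $n$-manifold $M$, with Hamiltonian $H$. For $c\in H^1(M,\R)$, let $\tA\subset TM$ be the Aubry set and $\A$ its projection. Fix a continuous closed $1$-form $\omega$ of class $c$, smooth outside $\A$, such that $H(x,\omega(x))\leqslant\alpha(c)$ with equality exactly on $\A$. The integrand of the action
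$$
S(\gamma)=\int\big(L(\gamma,\dot\gamma)-\omega(\dot\gamma)+\alpha(c)\big)\,dt
$$
is nonnegative and vanishes exactly on $\tA$. A \emph{homoclinic orbit} is an extremal $\gamma:\R\to M$ with $0<S(\gamma)<\infty$, taken up to time shift. It lies outside $\tA$ and tends to $\tA$ in both time directions.

Let $a^-(x)$ be the infimum of $S$ over curves from $\A$ to $x$, and $a^+(x)$ the infimum over curves from $x$ to $\A$. When the Aubry class is unique, $a^-+a^+$ is Mather's barrier function $B^*_c$. Given $\eta>0$, let $\PP$ be the space of $H^1$ paths $\gamma:[0,1]\to M$ from $U^-=\{a^-<5\eta\}$ to $U^+=\{a^+<5\eta\}$. Put
\begin{gather*}
\Lambda(\gamma)=\int\max\{\langle p-\omega,\dot\gamma\rangle: H(\gamma,p)\leqslant\alpha(c)\}\,dt,\\
\BB(\gamma)=a^-(\gamma(0))+\Lambda(\gamma)+a^+(\gamma(1)),\qquad \PP^K=\{\gamma\in\PP:\BB(\gamma)<K\},
\end{gather*}
where $0<K<\infty$. On constant paths, $\BB$ equals $a^-+a^+$.

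A homoclinic orbit \emph{exits} at $x=\gamma(s)$ if $S(\gamma|_{(-\infty,s]})=a^-(x)=\eta$. It \emph{enters} at $y=\gamma(t)$ if $S(\gamma|_{[t,\infty)})=a^+(y)=\eta$. If both happen with $s<t$, and $\gamma|_{[s,t]}$ lies in the component $C$ of $\PP^K$, we say that $\gamma$ has \emph{type} $C$. An orbit has at most one type, and an orbit of type $C$ has action less than $K$. Let $E^-$ and $E^+$ be the sets of exit and entry points of all homoclinic orbits with $S\leqslant K$.

Call $c$ \emph{supercritical} if $\alpha(c)>\min\alpha$. In that case fix $c_0$ with $\alpha(c_0)<\alpha(c)$, and consider the splitting condition
\begin{equation}\label{split}
\text{$c-c_0$ vanishes on a neighborhood of $E^-$ and on a neighborhood of $E^+$.}\tag{S}
\end{equation}
If \eqref{split} fails, there is a continuum of homoclinic orbits of action at most $K$ which winds around $M$. This is a \emph{doubled separatrix}, as for a pendulum times a free rotor.

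Finally, we call $\tA$ \emph{whiskered} if $a^-$ and $a^+$ are differentiable near $\A$. With a unique Aubry class, this just says that $B^*_c$ is differentiable near $\A$. Examples are hyperbolic periodic orbits, hyperbolic equilibria, and tori whose whiskers are locally Lagrangian graphs (Lemma \ref{whisker}). So, by \cite{DST}, for fixed $c$ the property holds for an open dense set of $C^2$ potentials.

\begin{The}\label{main}
Let $c$ be supercritical and assume \eqref{split}. Let $C$ be a component of $\PP^K$ which contains no constant path.
\begin{enumerate}[(a)]
\item There is a homoclinic orbit of type $C$.
\item If $\tA$ is whiskered and $\eta$ is small, there are at least $\Cat(C)$ of them. For a component which contains constant paths, there are at least $\Cat(C)-n-1$.
\item Suppose moreover that $L$ is smooth, that $a^\pm$ is smooth on $U^\pm\setminus\A$, and that the orbits of type $C$ are transversal. Then their number is at least $\sum_i\dim H_i(C)$, over any field.
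\end{enumerate}
\end{The}

\noindent Transversal means that the flow-outs of the graphs of $\omega+da^-$ over $U^-$ and of $\omega-da^+$ over $U^+$ meet transversally, in the energy level, along the orbit.

The same splitting condition produces chaos, whatever the structure of $\tA$.

\begin{The}\label{entropy}
Let $c$ be supercritical with a unique Aubry class, and assume \eqref{split}. If some component of $\PP^K$ contains no constant path, then the flow on $\{H=\alpha(c)\}$ has positive topological entropy.
\end{The}

A doubled separatrix already contains infinitely many orbits. The following bounds therefore hold without \eqref{split}.

\begin{Cor}\label{counts}
\begin{enumerate}[(a)]
\item Let $c$ be supercritical. Suppose that $H^1(M,\R)\to H^1(O,\R)$ has a kernel of dimension $r\geqslant1$ for some neighborhood $O$ of $\A$. Then, for some $\delta>0$ and all large $K$, there are at least $\delta K^r$ homoclinic orbits of action at most $K$.
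\item Let $c$ be supercritical, let $\tA$ be whiskered, and let $\A$ be a $C^1$ embedded torus. If the universal cover of $M$ is not contractible and has finitely generated homology, there are infinitely many homoclinic orbits.
\item Let $Q$ be a closed connected Riemannian manifold, $\nu\in\R^k\setminus\{0\}$, and
$$L=\tfrac12|\dot x-\nu|^2+\tfrac12|\dot q|^2+V(x,q),\qquad (x,q)\in\T^k\times Q.$$
Suppose that $V\geqslant0$ is smooth and vanishes exactly on $\T^k\times\{q_0\}$, with $V_{qq}>0$ there. Let $q:[0,T]\to Q$ be a smooth noncontractible loop at $q_0$, and let
$$K>\max_{x\in\T^k}\int_0^T\big(\tfrac12|\dot q|^2+V(x+\nu t,q)\big)\,dt.$$
Then $\T^k\times\{q_0\}$ has at least $k+1$ homoclinic orbits of action at most $K$.
\end{enumerate}
\end{Cor}

\noindent Part (c) is the perturbative count recalled above, now for a coupling of any size and for any nonzero frequency.

We also prove an existence theorem which needs no assumption on the relative homology of the Aubry set. Call $\tA$ a \emph{cantorus} if there is a smooth map $\vartheta:M\to\R/\Z$, with $d\vartheta>0$ on $\tA$, such that some finite partition of $\A\cap\vartheta^{-1}(0)$ into closed sets codes the return map onto an infinite minimal subshift. This holds when the return map is a minimal Cantor system other than an odometer.

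\begin{The}\label{existence}
Let $c$ be any class with $\A\neq M$.
\begin{enumerate}[(a)]
\item If $\tA$ is whiskered, it has a homoclinic orbit.
\item If $\tA$ is a cantorus, it has infinitely many homoclinic orbits.
\end{enumerate}
\end{The}

\noindent We do not settle whether \emph{every} Aubry set with $\A\neq M$ has a homoclinic orbit; see Remark \ref{open}.

The closest earlier work is Bolotin's. He constructed homoclinic orbits to minimizing tori and other invariant sets in \cite{Bol95,Bol97}, and Theorem \ref{existence}(a) is a result of the same kind. In \cite{Bol00} he found infinitely many for Diophantine nondegenerate hyperbolic tori of time-periodic systems. He also obtained chaotic orbits there when the exit and entry sets of a compact family of minimal homoclinics are contractible. Condition \eqref{split} is a cohomological version of that idea. For a hyperbolic rest point of a time-periodic system, multiplicity and chaos under weak splitting conditions are due to S\'er\'e and Cieliebak \cite{Sere,CS95,CS99}; see also \cite{MR}. For general Aubry sets with $H_1(M,\A;\R)\neq0$, existence is proved in \cite{Fathi98,CP} and infinitude is studied in \cite{ZC,Zhou}. Morse inequalities for homoclinic points of surface maps are given in \cite{Hohloch}. Our gluing of minimizers follows Mather \cite{Mather}.

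To our knowledge, the inequalities in Theorem \ref{main} are new, and so is the absence of any hypothesis on the structure of $\tA$ in Theorems \ref{main}(a) and \ref{entropy}. The difficulty is lack of compactness: a minimax sequence may break into several orbits, or spread its action thinly along $\tA$. We restore compactness by moving the cohomology class slightly towards $c_0$. The main point, Proposition \ref{criterion}, is that under \eqref{split} this creates no false critical points. Those of the perturbed problem are exact homoclinic orbits for the class $c$. No limit has to be taken, so no multiplicity is lost.

Section 2 collects the background. Section 3 introduces the perturbed functional, identifies its critical points and proves the results.

\section{Preliminary facts}

We write $\alpha=\alpha(c)$ and $\Sigma=\{H=\alpha\}$, and we identify extremals with orbits of $H$.

\subsection{Facts from weak KAM theory}
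We refer to \cite{Fathi-book,FS}. The form $\omega$ comes from a $C^1$ critical subsolution which is strict outside $\A$ \cite{FS}, smoothed outside $\A$.

The functions $a^\pm\geqslant0$ are Lipschitz and vanish exactly on $\A$. After adding that subsolution, $a^-$ and $-a^+$ become the backward and forward weak KAM solutions which agree with it on $\A$. So each of $a^\pm$ is the sum of a semiconcave function and a $C^1$ function. In particular, $a^\pm$ is differentiable wherever it has a subdifferential, its Clarke differential $\partial a^\pm$ is a singleton at such points, and it is $C^1$ on any open set where it is differentiable.

For every path $\gamma$ from $x$ to $y$,
\begin{equation}\label{dom}
\max\{0,\ a^-(y)-a^-(x),\ a^+(x)-a^+(y)\}\leqslant\Lambda(\gamma)\leqslant S(\gamma),
\end{equation}
and $\Lambda=S$ along orbits in $\Sigma$. The functional $\Lambda$ is independent of the parametrization and continuous on $H^1$.

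Along an extremal the integrand of $S$ is uniformly continuous. Hence a half-orbit of finite action tends to $\tA$ and lies in $\Sigma$. Let $W^-$ be the set of $(x,p)$ whose backward orbit has action $a^-(x)$, and $W^+$ the set of those whose forward orbit has action $a^+(x)$. By \eqref{dom} and Fatou's lemma these are compact subsets of $\Sigma$. They project onto $M$, and
$$(x,\omega+da^-(x))\in W^-,\qquad (x,\omega-da^+(x))\in W^+$$
wherever the derivatives exist.

Let $(x,p)\in W^\pm$. If $x\in\A$, then $p=\omega(x)$. If $x\notin\A$, then $H(x,\omega)<\alpha=H(x,p)$, and convexity gives
\begin{equation}\label{sign}
\begin{gathered}
H\big(x,\omega+t(p-\omega)\big)-\alpha\ \text{ has the sign of }t-1\quad(t\geqslant0),\\
\langle p-\omega,H_p(x,p)\rangle>0.
\end{gathered}
\end{equation}

\subsection{Barrier functions}

\begin{Lem}\label{basic}
\begin{enumerate}[(a)]
\item The set $\{\BB<5\eta\}$ can be deformed within $\PP$ into the constant paths without increasing $\BB$.
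\item The sets $E^\pm$ are compact. If \eqref{split} fails, there are uncountably many homoclinic orbits of action at most $K$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $\gamma_s(t)=\gamma(st)$ for $s\in[0,1]$. By \eqref{dom},
$$a^-(\gamma(0))+\Lambda(\gamma_s)+a^+(\gamma(s))\leqslant\BB(\gamma)<5\eta.$$
So $\gamma_s\in\PP$ and $\BB(\gamma_s)\leqslant\BB(\gamma)$.

(b) Compactness follows from that of $W^\pm$ and Fatou's lemma. A totally disconnected compact set is covered by finitely many disjoint open sets, each contained in a ball, so every closed form is exact near it. Thus, if \eqref{split} fails, one of $E^\pm$ contains a nontrivial continuum. The integrand of $S$ is positive along a homoclinic orbit, so each orbit exits and enters at most once.
\end{proof}

\begin{Lem}\label{whisker}
Suppose that the Aubry class is unique. Let $b$ be a $C^1$ function near $\A$ with $H(x,\omega+db)=\alpha$. Suppose that, for $x$ close to $\A$, the backward orbit of $(x,\omega+db(x))$ stays in the graph of $\omega+db$ and tends to $\tA$. Then $a^--b$ is constant near $\A$. The analogous statement holds for $a^+$.
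\end{Lem}

\begin{proof}
The increment of $b$ along a curve in its domain is at most $S$, with equality for orbits in the graph. By \eqref{dom}, curves of small action which start on $\A$ stay near $\A$. Any two points of $\A$ are joined by curves of arbitrarily small action. So $b$ is constant on $\A$, say zero, and $b\leqslant a^-$ near $\A$. On the other hand, $b(x)$ is the action of a backward orbit tending to $\tA$, so $b(x)\geqslant a^-(x)$.
\end{proof}

The lemma applies when $\tA$ is a hyperbolic periodic orbit or equilibrium. Indeed, its invariant manifolds are Lagrangian, and they are transverse to the fibres because there are no conjugate points \cite{CI}.

\subsection{Finsler metrics}
Let $\sigma$ be a smooth closed $1$-form with $H(x,\sigma(x))<e$ everywhere. Such a form exists in the class $c'$ whenever $\alpha(c')<e$. Then
$$F(x,v)=\max\{\langle p-\sigma,v\rangle:H(x,p)\leqslant e\}$$
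is a Finsler metric, and its geodesics are the reparametrized orbits of energy $e$ \cite{CIPP}. Along such orbits, time and $F$-length are comparable.

Let $d$ be the distance of $F$. There is $r_0>0$ such that points with $d(x,y)<r_0$ are joined by a unique shortest geodesic, which depends continuously on them. For $0<d(x,y)<r_0$ the function $d$ is $C^1$, with
$$\partial_xd=-(p-\sigma(x)),\qquad\partial_yd=p'-\sigma(y),$$
where $p$ and $p'$ are the initial and final momenta of the orbit. Hence $d^2$ is $C^1$ on $\{d<r_0\}$.

\subsection{Category}
Let $C$ be a connected open subset of $\PP$, and let $z:Z\to C$ be continuous with $Z$ compact metric. Let $\cat z$ be the least number of open sets covering $Z$ on each of which $z$ is null-homotopic. Let $\Cat(C)$ be the supremum of $\cat z$ over all such $z$. If a product of $m$ cohomology classes of $C$ of positive degree has nonzero pullback by $z$, then $\cat z\geqslant m+1$.

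We use the Lusternik--Schnirelmann theorem in the following form, see \cite{CLOT}. Let $f$ be a $C^1$ function on a manifold, and let $Y$ be a compact, relatively open subset of $\{f\leqslant b\}$. Let $Y_0=Y\cap\{f\leqslant a\}$, and let $\iota:Y\to C$ be continuous. Then $f$ has at least $\cat\iota-\cat(\iota|_{Y_0})$ critical points in $Y\setminus Y_0$.

\section{Connecting orbits and critical points on path spaces}

\subsection{A perturbed barrier functional}
Let $\mu>0$ be small. We treat two settings together. In both, $\theta=\omega-\sigma$.

\smallskip
\noindent\emph{Setting I: $c$ is supercritical and \eqref{split} holds.} Take $e=\alpha$ and a fixed $\sigma$ of class $c_0$ with $H(x,\sigma)<\alpha$. By \eqref{split} there are $C^1$ functions $f_\pm$ on $M$, vanishing near $\A$, such that $\theta_\pm=\theta-df_\pm$ vanishes on an open neighborhood $O^\pm$ of $E^\pm$. For a path $\gamma$ from $x$ to $y$ put
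$$\Theta(\gamma)=\int_\gamma\theta+f_-(x)-f_+(y).$$

\noindent\emph{Setting II: $c$ is arbitrary.} Take $e=\alpha+\mu$. By smoothing $\omega$, choose $\sigma$ of class $c$ such that $H(x,\sigma)<e$ and $\theta$ has a primitive bounded by $\mu$. Put $\Theta=0$ and $\theta_\pm=0$.
\smallskip

For a fixed $\lambda\in(0,1)$ let
$$\varphi(t)=t+\lambda\frac{(t-\eta)^2}{5\eta-t},\qquad0\leqslant t<5\eta.$$
Then $\varphi(t)\geqslant t$, $\varphi'>0$, $\varphi''>0$, $\varphi(\eta)=\eta$ and $\varphi'(\eta)=1$. Also $\varphi(t)\to\infty$ as $t\to5\eta$. Let $g(\ell)=\ell$ for $\ell\geqslant\mu$, and $g(\ell)=(\ell^2+\mu^2)/(2\mu)$ for $0\leqslant\ell\leqslant\mu$.

Let $X_N$ be the manifold of all $\bx=(x_0,\dots,x_N)$ with $x_0\in U^-$, $x_N\in U^+$ and $d_i=d(x_i,x_{i+1})<r_0$. Let $\iota\bx\in\PP$ be the corresponding broken geodesic; the map $\iota$ is continuous. Define
\begin{gather*}
\ell(\bx)=\Big(N\sum_id_i^2\Big)^{1/2},\\
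J(\bx)=g(\ell(\bx))-\int_{\iota\bx}\theta+\varphi(a^-(x_0))+\varphi(a^+(x_N)),\qquad
J_\mu=J+\mu\,\Theta\circ\iota.
\end{gather*}
Apart from the two terms containing $\varphi$, the function $J_\mu$ is $C^1$.

The number $g(\ell)\geqslant\ell$ is at least the $F$-length of $\iota\bx$. Therefore
$$g(\ell)-\int_{\iota\bx}\theta\geqslant\Lambda(\iota\bx)\geqslant0,\qquad J\geqslant\BB\circ\iota.$$
In Setting I,
$$J_\mu\geqslant\mu\ell+(1-\mu)J-\mu(\|f_-\|_\infty+\|f_+\|_\infty).$$
In Setting II, $J_\mu=J\geqslant\ell-2\mu$. So in both settings, for fixed $b$,
\begin{equation}\label{level}
\BB\circ\iota\leqslant J\leqslant b+O(\mu)\quad\text{on }\{J_\mu\leqslant b\},
\end{equation}
uniformly in $N$. Moreover, for fixed $\mu$, the function $\ell$ is bounded on this set independently of $N$. Since $d_i\leqslant\ell/\sqrt N$ and $\varphi$ blows up at $5\eta$, the set $\{J_\mu\leqslant b\}$ is \emph{compact} when $N$ is large.

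\begin{Lem}\label{approx}
Let $z:Z\to\PP^K$ be continuous, with $Z$ compact. There are $\lambda\in(0,1)$ and $K'<K$ with the following property. For all small $\mu$ and all $N\geqslant N(\mu)$, there is a continuous map $s:Z\to\{J_\mu<K'\}$ such that $\iota\circ s$ is homotopic to $z$ in $\PP^K$.
\end{Lem}

\begin{proof}
The set $\PP^K$ is open in the Hilbert manifold of $H^1$ paths. So uniformly small changes of a compact family preserve its homotopy class. After smoothing, we may assume that $z$ is continuous for the $C^1$ topology. Choose $\lambda$ small and $K'<K$ so that
$$\varphi(a^-(\gamma(0)))+\Lambda(\gamma)+\varphi(a^+(\gamma(1)))<K'\qquad\text{for all }\gamma\in z(Z).$$

Reparametrize each $\gamma$ proportionally to $\int(F(\gamma,\dot\gamma)+\mu)\,dt$. This is achieved by a homotopy which preserves $\BB$. The new $F$-speed is at most the $F$-length plus $\mu$. Let $s$ sample the new path at the times $i/N$. As $N\to\infty$, the family $\iota\circ s$ converges uniformly in $H^1$ to the reparametrized family. So for large $N$ it is homotopic to $z$ in $\PP^K$, and it satisfies
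$$g(\ell)-\int\theta\leqslant\int_\gamma(F-\theta)+2\mu.$$
As $\mu\to0$, the right side tends to $\Lambda(\gamma)$ and $\mu\Theta(\gamma)$ tends to $0$, uniformly on the family. Hence $J_\mu\circ s<K'$.
\end{proof}

\subsection{A criterion for homoclinic orbits}
By a \emph{critical point} of $J_\mu$ we mean a point $\bx$ such that $a^-$ is differentiable at $x_0$, $a^+$ is differentiable at $x_N$, and $dJ_\mu(\bx)=0$. We call it \emph{long} if $\ell(\bx)\geqslant\mu$.

\begin{Pro}\label{criterion}
Fix $\lambda$, and consider critical points with $J_\mu\leqslant K$, for arbitrary $N$.
\begin{enumerate}[(a)]
\item For small $\mu$, those with $J_\mu\geqslant3\eta$ are long.
\item If long ones exist for arbitrarily small $\mu$, there is a homoclinic orbit.
\item In Setting I and for small $\mu$, if $\bx$ is long then $\iota\bx$ is the arc of a homoclinic orbit between its exit and entry points. For given $\mu$ and $N$, distinct long critical points give distinct orbits.
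\end{enumerate}
\end{Pro}

\begin{proof}
\emph{Step 1: the equations.} For $0<i<N$, differentiation in $x_i$ gives
$$d_{i-1}(p'-\sigma)=d_i(p-\sigma),$$
where $p'$ and $p$ are the incoming and outgoing momenta at $x_i$. A side of this equation is read as zero if its distance vanishes. Each ray from $\sigma(x_i)$ meets $\{H=e\}$ exactly once. So all the $d_i$ are equal, and if they are positive then $p=p'$. Thus $\iota\bx$ is constant, or is an orbit segment of energy $e$ with initial and final momenta $p_0$ and $p_N$.

With $\kappa=g'(\ell)\in[0,1]$, differentiation in $x_0$ and $x_N$ gives
\begin{equation}\label{ends}
\begin{aligned}
\sigma+\kappa(p_0-\sigma)&=\omega+\varphi'(a^-)\,da^--\mu\theta_-&&\text{at }x_0,\\
\sigma+\kappa(p_N-\sigma)&=\omega-\varphi'(a^+)\,da^+-\mu\theta_+&&\text{at }x_N.
\end{aligned}
\end{equation}
These two covectors lie in $\{H\leqslant e\}$. If $\bx$ is long, they equal $p_0$ and $p_N$ and lie in $\{H=e\}$.

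\emph{Step 2: the endpoints.} Take any sequence of critical points with $J_\mu\leqslant K$ and $\mu\to0$. We discuss $x_0$; the other end is symmetric. After extraction,
$$(x_0,\omega+da^-(x_0))\to(x,p)\in W^-,$$
and $a^-(x)<5\eta$ by \eqref{level}. The first covector in \eqref{ends} tends to $\omega+\varphi'(a^-(x))(p-\omega)$, and this limit lies in $\{H\leqslant\alpha\}$. Either $x\in\A$, or \eqref{sign} gives $\varphi'(a^-(x))\leqslant1$. In both cases $a^-(x)\leqslant\eta$.

If the critical points are not long, then $g(\ell)$, $\int\theta$ and $\mu\Theta$ all tend to $0$. So $\limsup J_\mu\leqslant2\eta$, which proves (a).

From now on the critical points are long. We claim that $x\notin\A$. Suppose otherwise. Then eventually $\varphi'(a^-(x_0))<1$. So the covector $q=\omega+\varphi'(a^-)\,da^-$ at $x_0$ satisfies $H(x_0,q)\leqslant\alpha$ by convexity, and it tends to $\omega(x)$.

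In Setting II we have $p_0=q$, which contradicts $H(x_0,p_0)=\alpha+\mu$. In Setting I we have $p_0=q-\mu\theta$, because $f_-$ vanishes near $\A$. By convexity,
$$\langle\theta,H_p(x,\omega)\rangle\geqslant H(x,\omega)-H(x,\sigma)=\alpha-H(x,\sigma)>0.$$
Hence eventually $H(x_0,p_0)<H(x_0,q)\leqslant\alpha$, again a contradiction.

So $x\notin\A$. The limit of $p_0$ lies in $\Sigma$, and \eqref{sign} now gives $\varphi'(a^-(x))=1$. That is, $a^-(x)=\eta$ and $p_0\to p$. Likewise $(x_N,p_N)$ tends to a point $(y,p')\in W^+$ with $a^+(y)=\eta$.

\emph{Step 3: the limit orbit.} An orbit segment of energy $e$ and duration $T$ satisfies
$$\int(F-\theta)=S+(e-\alpha)T.$$
By \eqref{level}, our segments therefore have $S\leqslant K-2\eta+o(1)$. Let $\gamma$ be the full orbit through $(x,p)$. Its past has action $\eta$. After extraction the durations converge in $[0,\infty]$. If their limit is infinite, the future of $\gamma$ has action at most $K-2\eta$. If it is finite, $\gamma$ reaches $(y,p')$, and its future has action at most $K-\eta$.

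In both cases $\eta\leqslant S(\gamma)\leqslant K$. So $\gamma$ is homoclinic and $x\in E^-$. Similarly $y\in E^+$. This proves (b).

\emph{Step 4: the perturbation disappears.} In Setting I, Steps 2 and 3 show that, for small $\mu$, every long critical point has $x_0\in O^-\setminus\A$ and $x_N\in O^+\setminus\A$. The terms $\mu\theta_\pm$ in \eqref{ends} then vanish. Since $H(x_0,p_0)=\alpha$, \eqref{sign} gives $\varphi'(a^-(x_0))=1$. So $a^-(x_0)=\eta$ and $(x_0,p_0)\in W^-$ hold exactly. Likewise $a^+(x_N)=\eta$ and $(x_N,p_N)\in W^+$.

The full orbit is thus homoclinic, exits at $x_0$ and enters at $x_N$. It determines $\bx$, which is the subdivision of the arc between these points into $N$ parts of equal length.
\end{proof}

\subsection{Counting homoclinic orbits}

\begin{proof}[Proof of Theorem \ref{main}]
We work in Setting I. Let $C$ be any component of $\PP^K$, and let $z:Z\to C$ be a nonempty compact family. Apply Lemma \ref{approx}, with $\mu$ small and then $N$ large. By \eqref{level}, $\iota$ maps $\{J_\mu\leqslant K'\}$ into $\PP^K$. Hence
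$$Y=\{\bx:J_\mu(\bx)\leqslant K',\ \iota\bx\in C\}$$
is compact and relatively open in this sublevel. Up to homotopy, $z$ factors through $\iota|_Y$.

Let $Y_0=Y\cap\{J_\mu\leqslant3\eta\}$. By Proposition \ref{criterion}, the critical points in $Y\setminus Y_0$ give distinct homoclinic orbits of type $C$. By \eqref{level} and Lemma \ref{basic}(a), $\iota|_{Y_0}$ can be deformed within $C$ into the constant paths. So $Y_0$ is empty if $C$ contains no constant path.

(a) Let $\bx$ minimize $J_\mu$ on $Y$. Then $J_\mu(\bx)<K'$, so $\bx$ is a local minimum in $X_N$. Since $\varphi'>0$, the functions $a^-$ and $a^+$ have subdifferentials at $x_0$ and $x_N$ respectively. They are therefore differentiable there, and $\bx$ is a critical point.

(b) Take $\eta$ so small that $a^\pm$ is differentiable on $U^\pm$. Then $J_\mu$ is $C^1$. It has at least $\cat z-\cat(\iota|_{Y_0})$ critical points in $Y\setminus Y_0$. The constant paths in $C$ form an $n$-manifold, so $\cat(\iota|_{Y_0})\leqslant n+1$. This term is zero if $C$ contains no constant path. It remains to take the supremum over $z$.

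(c) Now $J_\mu$ is smooth near each critical point in $Y$, and $\Theta\circ\iota$ is locally constant there. By \eqref{sign} and $\varphi''>0$, the graph of $\omega+\varphi'(a^-)\,da^-$ meets $\Sigma$ transversally over $\{a^-=\eta\}$. The intersection is the cross-section $\{a^-=\eta\}$ of the graph of $\omega+da^-$. The same holds at the other end.

Linearizing Step 1 identifies the kernel of the Hessian with the infinitesimal variations of the orbit segment in $\Sigma$, with free duration, whose ends are tangent to these two cross-sections. For a transversal orbit only the zero variation has this property. So the critical points in $Y$ are nondegenerate, and their number is at least $\sum_i\dim H_i(Y)$. This is at least the rank of $z_*:H_*(Z)\to H_*(C)$. Any finite set of homology classes of $C$ is carried by a compact family, and (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{counts}]
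By Lemma \ref{basic}(b), we may assume \eqref{split} for the values of $\eta$ and $K$ that we use.

(a) For small $\eta$, there are closed forms $\xi_1,\dots,\xi_r$ which vanish on $U^-\cup U^+$ and have independent classes. The vector $(\int_\gamma\xi_i)_i$ is locally constant on $\PP$ and vanishes on constant paths. Choose $r$ loops, based at one point of $\A$, whose vectors are independent. For large $K$, products of these loops and their inverses give at least $\delta K^r$ paths in $\PP^K$ with distinct nonzero vectors. Apply Theorem \ref{main}(a) to their components.

(b) Let $O$ be a tubular neighborhood of $\A$, and take $\eta$ small with $U^\pm\subset O$. Let $\mathscr Q$ be the space of paths with both ends in $O$. It fibres over $O\times O$, with fibre the loop space $\Omega M$ at a point of $\A$. The universal cover of $O\times O$ is contractible. So $\Omega M$ is homotopy equivalent to a covering space of $\mathscr Q$. Since null-homotopies lift, a connected family of loops has category in $\PP$ at least as large as in $\Omega M$.

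By Serre's theorem \cite{Serre}, over some prime field a component of $\Omega M$ has finite Betti numbers, infinitely many of which are nonzero. By Borel's structure theorem for Hopf algebras, its cup-length is infinite. So the sets $\PP^K$ have components of arbitrarily large category as $K\to\infty$. Apply Theorem \ref{main}(b).

(c) Here $H=\langle\nu,I\rangle+\frac12|I|^2+\frac12|p|^2-V$. Take $c=0$ and $\omega=0$. Then $\alpha(0)=0$, while $H<0$ at $(I,p)=(-\nu,0)$. So $c$ is supercritical. The Aubry set is $\T^k\times\{q_0\}$. It is a single class, because a slow drift along the torus has arbitrarily small action.

The torus carries a linear flow and lies in the invariant cylinder $\{q=q_0,\ p=0\}$. Since $V_{qq}>0$, this cylinder is normally hyperbolic near the torus. The strong stable and unstable manifolds of the torus are Lagrangian graphs near it. By Lemma \ref{whisker}, the Aubry set is whiskered.

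The paths $t\mapsto(x+\nu t,q(t))$ form a family $z:\T^k\to\PP^K$. For small $\eta$ its component contains no constant path, because $q$ is noncontractible. The $\T^k$-coordinate of the initial point is a left inverse of $z$. Hence $\cat z\geqslant k+1$, and Theorem \ref{main}(b) applies.
\end{proof}

\subsection{Topological entropy}

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $C$ be a component without constant paths. Fix $\mu$, $N$ and $Y$ as in the proof of Theorem \ref{main}(a). Let $Y_*$ be the compact set of minimizers of $J_\mu$ on $Y$. It lies in the interior of $Y$. Each of its points is an arc of a homoclinic orbit, and $a^\pm$ are differentiable at the respective ends.

By Lemma \ref{basic}(a), $\BB\geqslant5\eta$ on $C$, so these arcs have action at least $3\eta$. In particular $\ell>\mu$ on $Y_*$, if $\mu$ was chosen small. Let $Y'\subset Y$ be a compact neighborhood of $Y_*$ on which $\ell>\mu$, $x_0\in O^-$ and $x_N\in O^+$.

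\emph{Step 1: connecting arcs.} Let $y\in O^+$, $x\in O^-$, and let $I$ be a compact interval. Let $h_I(y,x)$ be the infimum of $\Lambda$ over the paths $\gamma$ from $y$ to $x$ such that
\begin{equation}\label{gap}
\int_\gamma\theta+f_+(y)-f_-(x)\in I.
\end{equation}
The left side of \eqref{gap} is invariant under homotopies whose ends stay in $O^+$ and $O^-$. The $F$-length of a path is $\Lambda+\int\theta$. Consequently, when $h_I$ is finite, it is continuous and is attained by a geodesic.

We claim that for every $\varepsilon>0$ there is $D$ such that, for $I=[R-D,R+D]$ and all large $R$,
\begin{equation}\label{error}
e_I(y,x):=h_I(y,x)-a^+(y)-a^-(x)\quad\text{satisfies}\quad|e_I|\leqslant\varepsilon.
\end{equation}

As the Aubry class is unique, any $w\in M$ can be joined to any $x$ by a path with $\Lambda\leqslant a^+(w)+a^-(x)+\varepsilon$. By compactness, these paths can be chosen of uniformly bounded length. Follow an orbit in $W^+$ from $y$ until $\int\theta=R$. This is possible, since its length tends to infinity while its action stays bounded. We reach a point $w$ at the cost $a^+(y)-a^+(w)$, and then join $w$ to $x$. This gives $e_I\leqslant\varepsilon$, with $D$ independent of $R$.

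For large $R$, a minimizer for $h_I$ is therefore a long orbit segment in $\Sigma$ of bounded action. So it passes through a point $w$ with $a^-(w)+a^+(w)\leqslant\varepsilon$. Applying \eqref{dom} before and after $w$ gives $e_I\geqslant-\varepsilon$.

\emph{Step 2: gluing.} Let $I_0$ and $I_1$ be two such intervals, and let $(b_1,\dots,b_m)\in\{0,1\}^m$. Minimize
$$G(\bx^1,\dots,\bx^{m+1})=\sum_{j=1}^{m+1}J_\mu(\bx^j)+\sum_{j=1}^me_{I_{b_j}}(x^j_N,x^{j+1}_0)$$
over $(Y')^{m+1}$. Replacing a single $\bx^j$ by a point of $Y_*$ shows that $J_\mu(\bx^j)\leqslant\min_YJ_\mu+4\varepsilon$. So, for small $\varepsilon$, every $\bx^j$ is as close to $Y_*$ as we wish, uniformly in $m$, in the word and in the intervals. In particular $\bx^j$ is interior to $Y'$. Differentiation in its inner vertices shows that $\iota\bx^j$ is an orbit segment in $\Sigma$. We call it an excursion.

We show that the excursions and the minimizers for $h_I$ fit together without corners. Let $x=x_0^{j+1}$, and let $p',p\in\Sigma$ be the incoming and outgoing momenta at $x$. Moving the end of the last short piece of the connecting arc gives a $C^1$ function which touches $h_I(x^j_N,\cdot)$ from above at $x$. Its differential there is $p'-\omega$. The minimality of $G$ in the variable $x$ then yields
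$$p-p'=t\,\xi,\qquad t=\varphi'(a^-(x))-1,\quad\xi\in\partial a^-(x).$$

For small $\varepsilon$, the number $t$ is small and $(x,p)$ is close to the initial point $(x_*,p_*)$ of an arc in $Y_*$. Since $\partial a^-$ is upper semicontinuous and $\partial a^-(x_*)=\{p_*-\omega\}$, the covector $\xi$ is close to $p_*-\omega$. By \eqref{sign}, $\langle\xi,H_p\rangle>0$ on the segment $[p',p]$. All of this is uniform, because $Y_*$ is compact. As $H(x,p)=H(x,p')$, we conclude that $t=0$ and $p=p'$. The same argument applies at $x^j_N$. So the concatenation is an orbit in $\Sigma$.

\emph{Step 3: separation.} Fix $\varepsilon$ so small that each excursion has action greater than $11\eta/4$, and each connecting arc has action less than $9\eta/4$. The latter is possible by \eqref{error}. Let $T_0$ bound the durations of the excursions. Let $0=t_1<t_2<\cdots$ be the times at which they start. Choose $I_0$ and then $I_1$ far enough to the right so that:
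\begin{compactitem}
\item all gaps $t_{j+1}-t_j$ exceed $2T_0$;
\item every gap with $b_j=1$ exceeds every gap with $b_j=0$ by more than $2T_0$, for all words.
\end{compactitem}
All gaps are then bounded by a constant $T_1$.

There is $\rho>0$ such that two orbits in $\Sigma$ which stay $\rho$-close for a time $T_0$ have actions differing by less than $\eta/2$ on that interval. So if two of our orbits stay $\rho$-close, each time $t_j$ of either one is within $T_0$ of a starting time of the other. By the first property, the indices of these times agree. By the second, the letters agree.

Extend each word of length $k$ by zeros, so that its orbit lasts at least $(k+3)T_1$. We obtain $2^k$ orbits which are $\rho$-separated in time $(k+2)T_1$. The entropy is therefore at least $(\log2)/T_1$.
\end{proof}

\subsection{Existence for arbitrary cohomology classes}

\begin{proof}[Proof of Theorem \ref{existence}(a)]
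Choose $\eta_0$ so small that $O=\{a^-<\eta_0\}\neq M$ and $a^-$ is $C^1$ on $O$. Choose $\eta$ so small that $U^\pm\subset O$ and $a^+$ is $C^1$ on $U^+$. By \eqref{sign}, $a^-$ has no critical point in $O\setminus\A$. So compact subsets of $O$ can be pushed into $U^-$ within $O$.

Fix $a\in\A$. Let $\mathscr Q$ be the space of paths with both ends in $O$, and let $\mathscr F\subset\mathscr Q$ consist of those which end at $a$. Then $\mathscr F$ is the homotopy fibre of $O\to M$. Since $H_n(O,\Z_2)=0\neq H_n(M,\Z_2)$, it is not weakly contractible. Take a nontrivial map $z:S^j\to\mathscr F$, with $j\geqslant0$, based at the constant path.

Evaluation at the final point is a fibration $\mathscr Q\to O$ with fibre $\mathscr F$, and the constant paths form a section. So $z$ is nontrivial in $\mathscr Q$, while its projection to $O$ is constant. It follows that $z$ cannot be deformed in $\mathscr Q$ into the constant paths. After pushing the initial points into $U^-$, we may assume that $z$ takes values in some $\PP^K$.

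Apply Lemma \ref{approx} in Setting II, where $J_\mu$ is now $C^1$. If $J_\mu$ had no critical value in $[3\eta,K']$, we could deform $s$ into $\{J_\mu\leqslant3\eta\}$. By \eqref{level} and Lemma \ref{basic}(a), $z$ would then deform into the constant paths. So such a critical value exists for every small $\mu$. Parts (a) and (b) of Proposition \ref{criterion} give a homoclinic orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}(b)]
Let $A_0=\A\cap\vartheta^{-1}(0)$, and let $X$ be the subshift. Thicken the atoms of the partition to disjoint open subsets of $M$.

By Tonelli's compactness theorem, a curve of small action is uniformly close to an orbit in $\tA$ on each time interval of a given length. So there is $\varepsilon_0>0$ with the following property. For every curve $\gamma:\R\to M$ with $S(\gamma)\leqslant\varepsilon_0$, a lift of $\vartheta\circ\gamma$ runs from $-\infty$ to $+\infty$, and the points where it equals a given integer all lie in one thickened atom. This defines the itinerary of $\gamma$. Among such curves, each letter of the itinerary is locally constant for uniform convergence on compact sets.

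We claim that there are arbitrarily close points $y,y'\in A_0$ such that the past itinerary of $y$, followed by the future itinerary of $y'$, is not in $X$. Otherwise, cover $A_0$ by finitely many small sets. Then $X$ is a finite union of products of a set of pasts with a set of futures, so it has finitely many follower sets. Such a subshift is sofic and has a periodic point \cite{LM}. This is impossible, since $X$ is infinite and minimal.

Let $0<\varepsilon<\varepsilon_0$. For $y$ and $y'$ close enough, interpolating from the orbit of $y$ to that of $y'$ gives a curve with $S\leqslant\varepsilon$. Its itinerary contains a word $w$ which does not occur in $X$. Minimize $S$ among the curves with $S\leqslant\varepsilon$ whose itinerary contains $w$, shifting time so that $w$ begins at time $0$. A minimizer exists by compactness and lower semicontinuity.

Replacing a short arc of this minimizer by a Tonelli minimizer keeps the word $w$. So the minimizer is an extremal. It is not in $\tA$, because of $w$. Thus there is a homoclinic orbit with $0<S\leqslant\varepsilon$ for every small $\varepsilon$.
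\end{proof}

\begin{Rem}
Suppose that $c$ is supercritical, that there are finitely many Aubry classes, and that \eqref{split} holds for a small $\eta$ and a large $K$. Then Theorem \ref{main}(a) gives a direct connecting orbit from any class to any other, in every dimension.

Some splitting condition is necessary. On $\T^2$, the Lagrangian
$$\tfrac12(\dot x-1)^2+\tfrac12\dot y^2+1-\cos8\pi y$$
has four Aubry classes for $c=0$. Conservation of $\dot x$ and of the pendulum energy shows that only adjacent classes are connected. In particular, such a condition has to be added to \cite[Theorem 1.4]{CC}.

Supercriticality is necessary too. For the unstable equilibrium of the simple pendulum, the sets $E^\pm$ are finite and $\PP$ has infinitely many components, but there are only two homoclinic orbits.
\end{Rem}

\begin{Rem}\label{open}
Differentiability of $a^\pm$ near $\A$ is assumed only for critical points which are not minima. Without it, a minimax point may start at a singularity of $a^-$, with a momentum which does not belong to $W^-$. We do not know whether this hypothesis can be removed from Theorem \ref{main}(b) or from Theorem \ref{existence}(a).
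\end{Rem}

\end{document}
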